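\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{thm}{section}
\theoremstyle{remark}
\newtheorem{anm}[thm]{Remark}

\newcommand{\lrr}{\lambda_{rr}}
\newcommand{\lcc}{\lambda_{cc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Double arrays from pairs of block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rows and the columns of a double array each carry a balanced incomplete block design. We prove the converse for all but finitely many parameter sets: any two such designs with matching parameters are the row and column designs of a double array. No group, resolution or embedding in a symmetric design is needed. The array can be chosen close to a triple array, in that every row and every column have $(1+o(1))k$ common symbols, where $k$ is the replication number. We also prove, without exceptions, that a non-trivial $r\times c$ double array has at least $r+c-1$ symbols. This bound was previously known for triple arrays.
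\end{abstract}
\maketitle

\section{Introduction}

Agrawal~\cite{Agrawal} introduced a class of designs for experiments with two crossed systems of blocks. McSorley, Phillips, Wallis and Yucas~\cite{MPWY} studied his conditions at two levels, called double arrays and triple arrays.

\begin{df}
Consider an $r\times c$ array on $v$ symbols, with no symbol repeated in a row or in a column. It is a \emph{double array} $DA(v,k,\lrr,\lcc:r\times c)$ if
\begin{itemize}
\item[TA1.] every symbol is used $k$ times,
\item[TA2.] every two rows share $\lrr$ symbols, and
\item[TA3.] every two columns share $\lcc$ symbols.
\end{itemize}
It is a \emph{triple array} if in addition
\begin{itemize}
\item[TA4.] every row shares the same number of symbols with every column.
\end{itemize}
\end{df}

The number in TA4 can only be $k$. The cases $k=1$ and $k=\min(r,c)$ are arrays without repeated symbols, Latin squares and Youden squares, and are called \emph{trivial}. Double counting shows that a non-trivial double array satisfies
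\begin{equation}\label{eq:adm}
\begin{gathered}
vk=rc,\qquad 1<k<\min(r,c),\\
\lrr(r-1)=c(k-1),\qquad \lcc(c-1)=r(k-1).
\end{gathered}
\end{equation}
Positive integers satisfying \eqref{eq:adm} form an \emph{admissible} parameter set.

\begin{df}
The \emph{row design} of a double array has the rows as points and one block for each symbol, consisting of the rows in which that symbol occurs. The \emph{column design} is defined in the same way from the columns.
\end{df}

These are balanced incomplete block designs (BIBDs), with parameters $(r,k,\lrr)$ and $(c,k,\lcc)$. Each has $v$ blocks, and blocks may be repeated. Two basic questions arise: which values of $v$ can occur, and which pairs of BIBDs can be put together in one array? For triple arrays the following is known about the first.

\begin{thm}[\cite{Bagchi,MPWY}]
A non-trivial triple array has $v\ge r+c-1$.
\end{thm}

The published proofs, including the recent one in~\cite{GMO}, use TA4. The question whether the bound holds for double arrays goes back to~\cite{MPWY}; see also~\cite{JMOS}. Arrays with $v=r+c-1$ are called \emph{extremal}.

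In the trivial case $k=r$, the second question was answered by Smith and Hartley~\cite{SH}, who showed that every symmetric BIBD can be written as a Youden square. The non-trivial case is a three-dimensional assignment problem, and filling an array with prescribed row and column contents is NP-complete in general~\cite{FDF}. The constructions known so far start from designs with additional structure. The following is the closest to our subject.

\begin{thm}[\cite{NO,NC}]\label{thm:NC}
A difference set of size $r$ in a group of order $r+c$ gives an $r\times c$ double array on $r+c-1$ symbols.
\end{thm}

Nilson and Cameron~\cite{NC} showed that for an abelian group this array is a triple array exactly when $-1$ is a multiplier. Other infinite families of triple arrays come from Paley matrices~\cite{PWY} and from ovals in planes of odd order~\cite{BB}. All of these are extremal. Gordeev and \"Ohman~\cite{GO} combine a symmetric design with a resolvable one, and complete the construction by computer for two non-extremal parameter sets.

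In this paper we answer the first question for all double arrays, and the second up to finitely many exceptions. We prove that $v\ge r+c-1$ follows from \eqref{eq:adm} alone. Our main result, Theorem~\ref{thm:main}, is that \emph{for all but finitely many admissible parameter sets, every $(r,k,\lrr)$-BIBD and every $(c,k,\lcc)$-BIBD are the row and column designs of a double array}. In the arrays obtained, TA4 holds up to an error of $\sqrt k\log k$. We do not obtain TA4 exactly, so Agrawal's conjecture, that every symmetric BIBD of order greater than two gives a triple array, is not settled here. Our bound on the exceptions is very large, and we do not compute it.

The array is found as a triangle decomposition. The outline is that of the absorption method for designs~\cite{Keevash,GKLO}, in the refined form of Delcourt and Postle~\cite{DP}: a random reserve, an absorber for the reserve, a correction of degrees, and an approximate decomposition. Those works deal with dense host structures. Here the two designs are arbitrary, and a symbol may meet only about $r^{1/2}$ of the rows and $c^{1/3}$ of the columns. We replace density by a condition on random fillings of rectangles, in the spirit of Gromov's random cones~\cite{Gromov}. We then show that almost every way of pairing the blocks of the two designs satisfies this condition.

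Sect.~\ref{sec:prelim} collects the tools that we quote. In Sect.~\ref{sec:symbols} we prove the inequality and bound the parameters in terms of $k$. In Sect.~\ref{sec:decomp} we show that fillings of rectangles give an array, and in Sect.~\ref{sec:random} we construct the fillings. The existence theorem and its consequences are in Sect.~\ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

Asymptotic statements refer to $k\to\infty$, and logarithms are natural. We write $a\lesssim b$, or $b\gtrsim a$, if $a\le(\log k)^{O(1)}b$. An event holds \emph{with high probability} (whp) if its failure probability tends to zero faster than every power of $1/k$. Thus $k^{O(1)}$ such events hold simultaneously whp. We use the standard Chernoff bounds for sums of independent bounded variables and for hypergeometric variables.

A hypergraph is \emph{linear} if two edges share at most one vertex. The next theorem is the case of uniformity $3$ and $\delta=1/2$ of a result of Ehard, Glock and Joos.

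\begin{thm}[\cite{EGJ}]\label{thm:EGJ}
Let $\varepsilon=1/900$ and let $\Delta$ be sufficiently large. Let $\cH$ be a linear $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\exp(\Delta^{\varepsilon^2})$ edges. Suppose that at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight functions $\omega$ on its edges are given, each with total weight $\omega(\cH)\ge\Delta^{3/2}\max\omega$. Then there is a matching $M$ with $\omega(M)=(1\pm\Delta^{-\varepsilon})\omega(\cH)/\Delta$ for all of them.
\end{thm}

In the matrix Bernstein inequality it matters to us that the summands need only be bounded from above.

\begin{thm}[\cite{Tropp}]\label{thm:Bern}
Let $X_t$ be independent random symmetric operators on a $d$-dimensional Euclidean space, with $\EE X_t=0$ and $\lambda_{\max}(X_t)\le B$. Put $\sigma^2=\|\sum_t\EE X_t^2\|$. Then for $\tau>0$,
\[
\PP\Bigl(\lambda_{\max}\Bigl(\sum_tX_t\Bigr)\ge\tau\Bigr)\le d\exp\Bigl(-\frac{\tau^2/2}{\sigma^2+B\tau/3}\Bigr).
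\]
\end{thm}

\begin{thm}[\cite{GLSS}]\label{thm:read}
Let $n$ events be determined by independent random variables, each variable affecting at most $k$ of the events. If each event has probability at least $\pi$, then the probability that at most $\pi n/2$ of them occur is at most $\exp(-\pi^2n/(2k))$.
\end{thm}

A \emph{flow} on a graph with oriented edges is a real function on the edges. Its \emph{divergence} at a vertex is outflow minus inflow, and a \emph{circulation} is a flow with divergence zero. ``Bounded by'' refers to absolute values, and $\|f\|_\infty=\max|f|$.

\begin{lma}\label{lma:flow}
\begin{enumerate}
\item[(a)] There is a constant $D$ such that every finite set $U$ carries a multigraph of maximum degree at most $D$, called \emph{the expander on $U$}, with the following property. Every integer function on $U$ with sum zero, bounded by an integer $\mu$, is the divergence of an integer flow bounded by $\mu$.
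\item[(b)] An integer circulation bounded by a positive integer $n$ is a sum of $n$ integer circulations bounded by $1$.
\end{enumerate}
\end{lma}
\begin{proof}
Expanders of bounded degree exist for every number of vertices (cf.~\cite{HLW}). After repeating their edges a bounded number of times, every $W\subseteq U$ is left by at least $\min(|W|,|U\setminus W|)$ edges. Now (a) follows from the max-flow min-cut theorem. For (b), let $z$ be the circulation. By the integrality theorem for flows, $z/n$ can be rounded up or down on each edge to an integer circulation $z_1$. Then $z-z_1$ is bounded by $n-1$, and we use induction.
\end{proof}

\section{The number of symbols}\label{sec:symbols}

\begin{thm}\label{thm:ineq}
For an admissible parameter set, put $N=r+c-1$. Then $(v-N)(N-k)$ is a non-negative multiple of $(r-1)(c-1)$. In particular, every non-trivial double array has $v\ge r+c-1$.
\end{thm}
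\begin{proof}
Let $\alpha=c-\lrr$ and $\beta=r-\lcc$. From \eqref{eq:adm},
\[
\alpha(r-1)=c(r-k)=k(v-c),\qquad \beta(c-1)=r(c-k)=k(v-r).
\]
So $\alpha\equiv\alpha r$ and $\beta\equiv\beta c\pmod k$, and hence $\alpha\beta\equiv\alpha\beta rc\equiv0\pmod k$. Also
\[
f=\frac{(r-k)(c-k)}{k}=v-N+k-1
\]
is a positive integer. Therefore
\[
j=\frac{\alpha\beta}{k}-f=f\Bigl(\frac{rc}{(r-1)(c-1)}-1\Bigr)=\frac{fN}{(r-1)(c-1)}
\]
is a positive integer. Since $(r-1)(c-1)=kv-N$, we get
\[
(j-1)(r-1)(c-1)=fN-kv+N=(v-N)(N-k).
\]
As $j\ge1$ and $N>k$, both statements follow.
\end{proof}

The theorem also gives a gap above the extremal case: if $v>N$, then $v-N\ge(r-1)(c-1)/(N-k)$.

From now on we assume $r\le c$, transposing if necessary. We put
\[
m=\frac{k(k-1)}{r-1}=\frac{\lrr k}{c}=\frac{\lrr r}{v}.
\]
This is the average number of symbols common to two rows and a column.

\begin{lma}\label{lma:par}
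Admissible parameters satisfy
\[
r\le3k^2,\quad c\le3k^3,\quad v\le9k^4,\quad \lcc\le k,\quad \lrr\ge k-1,\quad m\ge\tfrac13 .
\]
Moreover $\lrr\lcc>(k-1)^2$. In particular, there are finitely many admissible parameter sets for each $k$.
\end{lma}
\begin{proof}
The integer
\[
\lrr\lcc-(k-1)^2=\frac{(k-1)^2(r+c-1)}{(r-1)(c-1)}
\]
is positive and at most $3(k-1)^2/(r-1)$. So $r-1\le3(k-1)^2$. The remaining bounds follow from \eqref{eq:adm}, using $\lcc\ge1$ and $k<r\le c$.
\end{proof}

\section{Arrays from fillings of rectangles}\label{sec:decomp}

Fix admissible parameters, an $(r,k,\lrr)$-BIBD on a set $R$ of \emph{rows} and a $(c,k,\lcc)$-BIBD on a set $C$ of \emph{columns}. A \emph{pairing} indexes the blocks of both designs by one set $S$ of $v$ \emph{symbols}, so that the symbol $s$ has blocks $R(s)\subseteq R$ and $C(s)\subseteq C$. The letters $x$, $y$ and $s$ denote rows, columns and symbols.

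A pairing defines a digraph $G$ on $R\cup C\cup S$. Its arc set $E$ consists of all arcs $xy$, called \emph{cells}, the arcs $ys$ with $y\in C(s)$, and the arcs $sx$ with $x\in R(s)$. A vertex $u$ has equal in-degree and out-degree $d(u)$, which is $c$, $r$ or $k$ according as $u$ is a row, a column or a symbol. By Lemma~\ref{lma:par}, $|E|=3rc\le k^{O(1)}$.

A \emph{triangle} is a directed cycle $(x,y,s)$. Two triangles share at most one arc, and an arc which is not a cell lies in exactly $k$ triangles. Suppose that $E$ is partitioned into triangles, and write $s$ in the cell $xy$ whenever $(x,y,s)$ is used. Then $s$ occurs once in each row of $R(s)$ and once in each column of $C(s)$. So we have a double array with the two given designs.

We identify sets of arcs with their indicator functions, and call a set \emph{balanced} if it is a circulation. For a function $w$ on triangles, let $\partial w(a)=\sum_{T\ni a}w(T)$. This is a circulation.

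\begin{df}
A quadruple $(x,x',y,y')$ gives the \emph{rectangle}
\[
Q(x,x';y,y')=xy-xy'-x'y+x'y'.
\]
It is \emph{proper} if $x\ne x'$ and $y\ne y'$, and is zero otherwise. A \emph{filling} of a proper rectangle $Q$ is a function $\Phi$ from triangles to $\{0,\pm1\}$ with $\partial\Phi=Q$, such that each of the four cells of $Q$ lies in exactly one triangle of the support and every other arc lies in none or two. The arcs lying in two are its \emph{inner arcs}.
\end{df}

Sums over rectangles run over quadruples, and we put $\Phi_Q=0$ when $Q$ is not proper.

\begin{thm}\label{thm:crit}
Fix $\theta>0$, let $k$ be sufficiently large and put $K=(\log k)^\theta$. Suppose that a pairing has the following properties.
\begin{itemize}
\item[F1.] Every cell lies in $k\pm k^{2/3}$ triangles.
\item[F2.] Every proper rectangle $Q$ has a random filling $\Phi_Q$ with at most $K$ triangles, of which any given arc is an inner arc with probability at most $K/k$.
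\item[F3.] $\sum_Q\PP(\Phi_Q(T)\ne0)\le Krc/k$ for every triangle $T$.
\end{itemize}
Then $E$ can be partitioned into triangles.
\end{thm}

In the rest of this section we assume F1--F3, and implied constants may depend on $\theta$. We need four lemmas. The first two are the only places where fillings are used.

\begin{lma}\label{lma:solve}
Every circulation $\delta$ on $G$ equals $\partial w$ for some $w$ with $\|w\|_\infty\lesssim\|\delta\|_\infty/k$.
\end{lma}
\begin{proof}
Let $\sigma_s=\sum_y\delta(ys)=\sum_x\delta(sx)$ and put
\[
w_1(x,y,s)=\frac{\delta(ys)+\delta(sx)}{k}-\frac{\sigma_s}{k^2}.
\]
Then $\|w_1\|_\infty\le3\|\delta\|_\infty/k$, and $M=\delta-\partial w_1$ vanishes outside the cells. So $M$ is a matrix with zero row and column sums, and $\|M\|_\infty\le7\|\delta\|_\infty$ by F1. The zero sums give
\[
M=\frac1{rc}\sum_{x,x',y,y'}M(xy)\,Q(x,x';y,y').
\]
Replace each $Q$ on the right by $\EE\Phi_Q$ to obtain $w_2$ with $\partial w_2=M$. By F3, $\|w_2\|_\infty\le K\|M\|_\infty/k$. Take $w=w_1+w_2$.
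\end{proof}

An \emph{absorber} for a closed directed trail $\Gamma$ is a set $\xi$ of arcs, disjoint from $\Gamma$, such that both $\xi$ and $\xi\cup\Gamma$ can be partitioned into triangles.

\begin{lma}\label{lma:abs}
There is a non-negative $E\times E$ matrix $g$, with entries $\lesssim1/k$ and row and column sums $\lesssim1$, such that every closed directed trail $\Gamma$ of length at most $55$ has a random absorber $\xi_\Gamma$ with
\[
|\xi_\Gamma|\lesssim1,\qquad \PP(a\in\xi_\Gamma)\le\sum_{b\in\Gamma}g(b,a)\quad(a\in E).
\]
\end{lma}
\begin{proof}
We write $\Gamma$ as a signed sum of triangles and rectangles. All choices below are uniform and independent.

(i) For every passage $y\to s\to x$ of $\Gamma$ through a symbol, choose $x'\in R(s)$ and $y'\in C(s)$. We have
\[
ys+sx=\partial\bigl[(x',y,s)-(x',y',s)+(x,y',s)\bigr]-x'y+x'y'-xy'.
\]
Subtracting these triangles leaves a closed walk $W$ through rows and columns, of length at least four, whose cells have alternating signs.

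(ii) For every position on $W$ choose a \emph{companion}: a column if the position is a row, and a row if it is a column. For each term $\pm xy$ of $W$ subtract $\pm Q(x,x';y,y')$, where $x'$ and $y'$ are the companions of $y$ and $x$. The cells joining positions to their companions cancel, and a closed walk through the companions remains.

(iii) Cut this walk into rectangles by chords from one of its vertices.

We have cut a disc bounded by $\Gamma$ into $O(1)$ faces. Call their edges the \emph{frame}. An edge of the frame outside $\Gamma$ occurs in two faces, with opposite signs, and has a randomly chosen end. With probability $1-O(1/k)$ the chosen vertices differ from each other and from the vertices of $\Gamma$. In that case the edges of the frame are distinct arcs and all the rectangles are proper.

Now replace each rectangle by an independent copy of its random filling, with the appropriate sign. By F2, with probability $1-o(1)$ no inner arc of a filling belongs to the frame or is an inner arc of another filling. Condition on these events, which at most doubles probabilities. Every arc of $\Gamma$ now lies in just one triangle, which is positive. Every other arc used lies in one positive and one negative triangle. So the union $\xi_\Gamma$ of the negative triangles is an absorber.

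It remains to define $g$. With $x',y'$ chosen as in (i), let $g_1(ys,a)$ be the probability that $a\in\{x'y,x'y',sx',y's\}$, and let $g_1(sx,a)$ be the probability that $a=xy'$. Put $g_1(b,a)=0$ if $b$ is a cell. The entries of $g_1$ are at most $2/k$ and its row sums are at most $4$. Its column sums are at most $6$, because a cell lies in at most $2k$ triangles.

For a cell $b=xy$ and $a\ne b$, let $g_2(b,a)$ be the probability that $a$ lies in a triangle of $\Phi_{Q(x,x';y,y')}$, for uniform $x'\in R$ and $y'\in C$. Let the other entries of $g_2$ be zero. By F2 its entries are $\lesssim1/k$ and its row sums are $\lesssim1$. By F3,
\[
\sum_bg_2(b,a)\le\frac1{rc}\sum_{T\ni a}\sum_Q\PP(\Phi_Q(T)\ne0)\lesssim1.
\]
The rectangles in (iii) are uniformly distributed, so by F3 each of their fillings uses $a$ with probability $\lesssim1/(rc)$. The arcs outside $\Gamma$ used in (i) are accounted for by $g_1$, and the further arcs used in (ii) by $g_2$ and the matrix product $g_1g_2$. We can therefore take
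\[
g(b,a)=2(g_1+g_2+g_1g_2)(b,a)+\frac{(\log k)^{O(1)}}{rc}.\qedhere
\]
\end{proof}

The next lemma reduces the absorption of all balanced subsets of a given set to the absorption of a fixed family of short trails. It is a version for digraphs of the refined omni-absorber theorem of~\cite{DP}; a related use of balanced subgraphs, digons and trails appears in~\cite{CFS}. We give a direct proof by flows.

\begin{lma}\label{lma:temp}
There is an absolute constant $\kappa$ with the following property. For every non-empty $X\subseteq E$ there are a directed multigraph $H\supseteq X$, with at most $\kappa\sqrt{|X|}$ vertices besides those of $X$, and a family $\cC$ of closed directed trails in $H$ of length at most $5$, such that
\begin{enumerate}
\item[(a)] a vertex $u$ of $X$ has degree at most $\kappa\deg_X(u)$ in $H$, and a new vertex has degree at most $\kappa\sqrt{|X|}$;
\item[(b)] every arc lies in at most $\kappa$ members of $\cC$;
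\item[(c)] for every balanced $Z\subseteq X$, the arcs of $H\setminus Z$ can be partitioned into members of $\cC$.
\end{enumerate}
\end{lma}
\begin{proof}
Give every arc of $X$ two \emph{ends} of its own. For each vertex $u$, put the expander on the set of ends at $u$, and call its edges \emph{vertical}. Together with $X$ this gives a graph $Y$ on $2|X|$ ends, of maximum degree at most $D+1$. By Lemma~\ref{lma:flow}(a), every balanced $Z\subseteq X$ extends over the vertical edges to an integer circulation $z$ on $Y$ bounded by $1$.

Let $n=\lceil\sqrt{2|X|}\rceil$, and take new sets $I$ and $J$ of sizes $n$ and $2(D+1)n$. Choose a map $\varphi$ from the ends to $I$ with fibres of size at most $n$. Greedily choose a map $\psi$ from the edges of $Y$ to $J$ such that distinct edges meeting a common fibre have distinct images. Enlarge $Y$ to $Y^+$ by adding the edges $a\varphi(a)$ and all edges between $I$ and $J$. For an edge $e=ab$ of $Y$, let $P_e$ be the closed walk
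\[
a,\ b,\ \varphi(b),\ \psi(e),\ \varphi(a),\ a.
\]
The circulation $z-\sum_ez(e)P_e$ vanishes on $Y$, and hence also on the edges $a\varphi(a)$. So it is an integer $I\times J$ matrix $M$ with zero row and column sums. An edge between $I$ and $J$ lies on at most one $P_e$, so $M$ is bounded by $1$.

For each $j\in J$, choose an integer flow $f_j$ on the expander on $I$, bounded by $1$, with divergence $M(\cdot,j)$. Then $\sum_jf_j$ is a circulation bounded by $|J|$. Split it by Lemma~\ref{lma:flow}(b) and subtract one part from each $f_j$. The divergences are unchanged, each $f_j$ is bounded by $2$, and now $\sum_jf_j=0$. Thus for each edge $e$ of the expander on $I$, the function $j\mapsto f_j(e)$ is the divergence of an integer flow $t(e,\cdot)$ on the expander on $J$, bounded by $2$. Writing $d_e$ for the divergence of a unit flow along $e$, we have
\[
M=\sum_{e,e'}t(e,e')\,d_e\otimes d_{e'},
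\]
and each $d_e\otimes d_{e'}$ is a $4$-cycle between $I$ and $J$.

Let $\mathcal P$ consist of these $4$-cycles and the walks $P_e$. This family does not depend on $Z$, and it traverses each edge of $Y^+$ a bounded number of times. We have shown that $z=\sum_{P\in\mathcal P}t_PP$ with integers $|t_P|\le2$.

To build $H$, take $X$, a new reverse arc for each arc of $X$, and four directed copies of every $P\in\mathcal P$, two in each direction, all on new arcs. Label every arc by the edge of $Y^+$ along which it runs. Identify the ends at each vertex $u$ with $u$, and delete the arcs with vertical labels, which have become loops. Let $\cC$ consist of the copies of the walks $P$ and of all pairs of oppositely directed arcs with the same label. Then (a) and (b) hold.

For (c), break up $|t_P|$ copies of each $P$, in the direction given by the sign of $t_P$, and keep the other copies as members of the partition. The arcs released have net flow $Z$ on the labels that remain. The arcs of $X\setminus Z$ and the reverse arcs have net flow $-Z$. So together they fall into opposite pairs with equal labels.
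\end{proof}

A \emph{test} is a function $f:E\to[0,\infty)$ with values $\lesssim k^{-1/2}$ and total $f(E)\lesssim1$, the bounds being uniform in any family considered. The last lemma is a form of the usual random greedy argument.

\begin{lma}\label{lma:greedy}
Let $k^{-1/4}\le\rho\le k^{-1/9000}$, and let $\cF$ be a family of $k^{O(1)}$ tests. Let $\xi_1,\xi_2,\ldots$ be $k^{O(1)}$ random sets of arcs such that, for all $i$ and $a$,
\[
|\xi_i|\lesssim1,\qquad \PP(a\in\xi_i)\lesssim k^{-1/2},\qquad \sum_i\PP(a\in\xi_i)\lesssim\rho .
\]
Then the $\xi_i$ have pairwise disjoint outcomes whose union $A$ satisfies $f(A)\lesssim\rho$ for all $f\in\cF$.
\end{lma}
\begin{proof}
Add the tests $f_i(a)=\PP(a\in\xi_i)$ to $\cF$. Choose the $\xi_i$ in turn, each conditioned on avoiding the earlier ones. Stop if that event has probability less than $1/2$. Let $A$ be the union of the sets chosen.

There are $B\lesssim k^{-1/2}$ and $\mu$ with $\rho\le\mu\lesssim\rho$ such that, for every $f\in\cF$, all values $f(\xi_i)$ are at most $B$ and $2\sum_i\EE f(\xi_i)\le\mu$. The conditioning at most doubles expectations. Using $e^t\le1+2t$ for $0\le t\le1$ at each step, we get $\EE\exp(f(A)/B)\le\exp(2\mu/B)$. Hence $\PP(f(A)>3\mu)\le\exp(-\mu/B)$, and whp $f(A)\le3\mu$ for all $f\in\cF$. In that case $f_i(A)<1/2$ for every $i$, so the process did not stop.
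\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Put $p=k^{-1/2000}$. For an arc $a$, let $N(a)$ be the set of other arcs sharing a triangle with $a$.

\emph{Step 1: random trails.} Let $u$ and $u'$ be vertices, possibly equal. Run a random walk along the arcs from $u$ until it has traversed a cell and then reached a row $x$. Independently, run a random walk against the arcs from $u'$ until it has traversed a cell and then reached a column $y$. Each walk takes at most five steps, and $x$ and $y$ are uniformly distributed. Joining the walks by the cell $xy$ gives a directed walk $\tau_{uu'}$ from $u$ to $u'$ of length at most $11$. It uses any given arc with probability $O(1/k)$, and it repeats an arc with probability $O(1/k)$.

Let $\cF$ consist of the following tests: the functions $N(a)/k$ for $a\in E$, the functions $a\mapsto\PP(a\in\tau_{uu'})$, and the rows and columns of the matrix $g$ of Lemma~\ref{lma:abs}.

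\emph{Step 2: the reserve.} Put each arc in $X$ independently with probability $p$. By Chernoff's bound we can fix $X$ such that $f(X)\lesssim p$ for all $f\in\cF$, such that $\deg_X(u)\le4p\,d(u)$ for all $u$, and such that every arc lies in at least $p^2k/2$ triangles whose other two arcs are in $X$. In particular $|X|\le6prc$.

\emph{Step 3: an absorber for the reserve.} Take $H$ and $\cC$ from Lemma~\ref{lma:temp}. Identify the new vertices of $H$ with rows, distributing them as evenly as possible. The degree of a row increases by
\[
O\bigl(|X|/r+\sqrt{|X|}\bigr)=O(\sqrt p\,c),
\]
since $r\le c$. So every vertex $u$ now has degree $O(\sqrt p\,d(u))$ in $H$.

To each arc $uu'$ of $H\setminus X$ assign the walk $\tau_{uu'}$, conditioned on being a trail that avoids $X$. By the choice of $X$, this event has probability $1-o(1)$. The measure $d$ is stationary for the random walk in both directions, and under it each arc has mass one at each step. The joining cells are uniform, and $H$ has $O(\sqrt p\,rc)$ arcs. Hence each arc of $G$ lies on $O(\sqrt p)$ of these trails in expectation, and Lemma~\ref{lma:greedy} gives arc-disjoint outcomes.

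Let $A_1$ be the union of $X$ and these trails, so that $f(A_1)\lesssim\sqrt p$ for $f\in\cF$. The members of $\cC$ have become closed directed trails $\Gamma\subseteq A_1$ of length at most $55$, and each arc lies in at most $\kappa$ of them. The random absorber $\xi_\Gamma$ meets $A_1$ with probability at most
\[
\sum_{b\in\Gamma}\sum_{a\in A_1}g(b,a)\lesssim\sqrt p,
\]
and we condition on its not doing so. For each arc $a$ we then have
\[
\sum_\Gamma\PP(a\in\xi_\Gamma)\le2\kappa\sum_{b\in A_1}g(b,a)\lesssim\sqrt p.
\]
By Lemma~\ref{lma:greedy} the absorbers can be chosen pairwise disjoint, and so that the union $A$ of $A_1$ and all the absorbers has $f(A)\lesssim\sqrt p$ for $f\in\cF$.

Let $Z\subseteq X$ be balanced. Then $A_1\setminus Z$ is a disjoint union of some of the trails $\Gamma$. Partition $\xi_\Gamma\cup\Gamma$ into triangles for these, and $\xi_\Gamma$ for the others. This proves:
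\begin{equation}\label{eq:omni}
\text{$A\setminus Z$ can be partitioned into triangles for every balanced $Z\subseteq X$.}
\end{equation}
Taking $Z=\emptyset$ shows that $A$ is balanced. Hence so is $E'=E\setminus A$.

\emph{Step 4: a fractional decomposition of $E'$.} We have $|N(a)\cap A|\lesssim\sqrt p\,k$ for every $a$. So an arc of $E'$ lies in $\lesssim\sqrt p\,k$ triangles that meet $A$. Give weight $1/k$ to every triangle contained in $E'$, and call this function $w_0$. The error $\delta_0=E'-\partial w_0$ is a circulation supported on $E'$, and $\|\delta_0\|_\infty\lesssim\sqrt p$ by F1.

Given a circulation $\delta_i$ supported on $E'$, apply Lemma~\ref{lma:solve} to it and discard the triangles meeting $A$. Call the result $w_{i+1}$. Then $\delta_{i+1}=\delta_i-\partial w_{i+1}$ is a circulation supported on $E'$, and
\[
\|\delta_{i+1}\|_\infty\lesssim\sqrt p\,\|\delta_i\|_\infty.
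\]
So the errors at least halve at each step. The sum $w=\sum_iw_i$ satisfies $\partial w=E'$, and $w(T)=(1+o(1))/k$ for every triangle $T\subseteq E'$.

\emph{Step 5: covering most of $E'$.} Keep each triangle $T\subseteq E'$ independently with probability $kw(T)/2$. We obtain a linear $3$-uniform hypergraph $\cH$ on the vertex set $E'$, in which whp all degrees are $k/2\pm k^{2/3}$. Apply Theorem~\ref{thm:EGJ} with $\Delta=k/2+k^{2/3}$ and the weight functions $\omega_a(T)=|T\cap N(a)|$, for $a\in E$. This is allowed because $\omega_a\le3$ and $|N(a)\cap E'|\ge k$. For a matching $M$, the weight $\omega_a(M)$ is the number of arcs of $N(a)$ that it covers. So we get arc-disjoint triangles in $E'$ which leave only $O(k^{1-1/900})$ arcs of each set $N(a)\cap E'$ uncovered.

\emph{Step 6: completion.} For each uncovered arc of $E'$, choose uniformly a triangle through it whose other two arcs lie in $X$, and consider this random pair of arcs. A given arc $b\in X$ belongs to a given pair with probability at most $2/(p^2k)$, and only when the uncovered arc is in $N(b)$. The sum of these probabilities is therefore
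\[
O(k^{-1/900}p^{-2})=O(k^{-1/9000}).
\]
By Lemma~\ref{lma:greedy} the pairs can be chosen disjoint. Let $Z\subseteq X$ be their union. We have partitioned $E'\cup Z$ into triangles. As $E'$ is balanced, so is $Z$, and \eqref{eq:omni} partitions the remaining arcs $A\setminus Z$.
\end{proof}

\section{Fillings in a random pairing}\label{sec:random}

We now show that a random pairing satisfies F1--F3. Identify $S$ with the set of blocks of the row design, and assign the blocks of the column design by a uniformly random bijection. Also give each symbol an independent uniform colour from $\{1,2,3,4\}$.

For distinct rows $x,x'$, let $S(x,x')$ be the set of the $\lrr$ symbols whose row blocks contain both. We shall fill rectangles on these rows along paths in the incidence graph between $S(x,x')$ and the columns. The difficulty is that a column has only $m$ neighbours in this graph on average, and $m$ can be bounded. We therefore use one set of symbols as the states of a random walk, and a larger set to pass between states.

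For $i\in\{1,3\}$, let $\cB=\cB_i(x,x')$ consist of the symbols of colour $i$ in $S(x,x')$, and let $\cR=\cR_i(x,x')$ consist of those of colour $i$ or $i+1$. We say that a symbol $s$ contains the column $y$ if $y\in C(s)$. Let $n_y$ be the number of members of $\cB$ containing $y$, and call $y$ \emph{covered} by $\cB$ if $n_y>0$. For any block $t$ of the column design and $s\in\cB$, put
\[
w_t(s)=|t\cap C(s)|,\qquad \omega_t=\sum_{s\in\cB}w_t(s),\qquad \Lambda_t=\omega_t\operatorname{diag}(w_t)-w_tw_t^{\top}.
\]
For a symbol $t$ the same notation refers to $C(t)$. The matrix $\Lambda_t$ is a graph Laplacian on $\cB$:
\[
u^\top\Lambda_tu=\tfrac12\sum_{s,s'\in\cB}w_t(s)w_t(s')\bigl(u(s)-u(s')\bigr)^2.
\]
Finally, put $L=m\log^2k$.

\begin{lma}\label{lma:gap}
With high probability the following hold for all $x\ne x'$ and $i\in\{1,3\}$.
\begin{enumerate}
\item[(a)] We have $|\cB|\ge\lrr/8$, and every column is contained in at most $L$ members of $S(x,x')$. Every covered column has $n_y\ge m/\log^2k$. If $m\ge\log^2k$, then every column is covered.
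\item[(b)] If $u\in\mathbb R^{\cB}$ has sum zero, then $\sum_{t\in\cR}u^\top\Lambda_tu\ge m^2k^2\|u\|^2/128$.
\end{enumerate}
\end{lma}
\begin{proof}
Fix $x,x',i$, and put $q=\lrr/(4v)=m/(4r)$. Consider the model in which each column block independently receives each of the four colours with probability $q$, and is otherwise not selected. Conditioning on the selection of exactly $\lrr$ blocks gives the distribution of the coloured column blocks of $S(x,x')$. This is the most likely number selected, so it has probability at least $1/(v+1)$. It therefore suffices to work in the independent model.

There $|\cB|$ is binomial with mean $\lrr/4$. The number of selected blocks through a column is binomial with mean $m\ge1/3$, and $n_y$ is binomial with mean $m/4$. So (a) follows from Chernoff's bound. When $m<\log^2k$, the lower bound on $n_y$ is trivial.

For (b), condition on a family $\cB$ with $|\cB|\ge\lrr/8$ and all $n_y\le L$. Then $\omega_t\le kL$ and $\|w_t\|^2\le k^2L$ for every $t$. Each block outside $\cB$ is in $\cR$ independently with probability at least $q$, and $\cB\subseteq\cR$. As the $\Lambda_t$ are positive semidefinite, it is enough to treat $\sum_t\eta_t\Lambda_t$, where $t$ runs over all $v$ blocks and the $\eta_t$ are independent indicators of mean $q$. Let $u$ have sum zero.

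Any two columns, equal or not, lie in at least $\lcc$ blocks. So $\sum_tw_t(s)w_t(s')\ge\lcc k^2$. Using $\lrr\lcc>(k-1)^2$, we get
\[
q\sum_tu^\top\Lambda_tu\ge q\lcc k^2|\cB|\,\|u\|^2\ge\frac{mk^2(k-1)^2}{32r}\|u\|^2\ge\frac{m^2k^2}{64}\|u\|^2.
\]
To estimate the variance, note that
\[
\|\Lambda_tu\|^2\le2\omega_t^2\sum_sw_t(s)^2u(s)^2+2\|w_t\|^2\langle w_t,u\rangle^2.
\]
Counting pairs of columns gives $\sum_tw_t(s)^2=kr+k(k-1)\lcc\le kr+k^3$. Let $\gamma(y)$ be the sum of $u(s)$ over the $s\in\cB$ containing $y$. Then $\gamma$ has sum zero, $\|\gamma\|^2\le kL\|u\|^2$, and $\langle w_t,u\rangle=\sum_{y\in t}\gamma(y)$. The balance of the column design gives
\[
\sum_t\langle w_t,u\rangle^2=(r-\lcc)\|\gamma\|^2\le rkL\|u\|^2.
\]
Since $k^2/r\le2m$ and $m\ge1/3$, it follows that
\[
q\sum_t\|\Lambda_tu\|^2\le2qk^3L^2(2r+k^2)\|u\|^2\lesssim m^4k^3\|u\|^2.
\]
Apply Theorem~\ref{thm:Bern} to $X_t=(q-\eta_t)\Lambda_t$ on the space of vectors with sum zero. We have $\sigma^2\lesssim m^4k^3$, and we can take $B=qk^2L\lesssim m^2k$ and $\tau=m^2k^2/128$. The exponent $\tau^2/(2\sigma^2+2B\tau/3)$ is then $\gtrsim k$, which proves (b).
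\end{proof}

When $m$ is small, a rectangle may have a column which is not covered. We get round this by cutting it along a third row.

\begin{lma}\label{lma:row}
With high probability, for all $x\ne x'$ and $y\ne y'$ there are $\gtrsim r$ rows $x''\notin\{x,x'\}$ such that both $\cB_1(x,x'')$ and $\cB_3(x'',x')$ cover both $y$ and $y'$.
\end{lma}
\begin{proof}
If $m\ge\log^2k$, this follows from Lemma~\ref{lma:gap}(a). Otherwise $r\gtrsim k^2$, and so $\beta=r-\lcc\ge r/2$. Fix $x,x',y,y'$. Say that a symbol has \emph{type} $y$ if it contains $y$ but not $y'$, and define type $y'$ symmetrically. The two types form uniformly random disjoint $\beta$-subsets of $S$.

We may instead give the symbols these types independently, with probability $\beta/v$ each. Indeed, the correct pair of sizes is then a most likely one, so it has probability at least $(v+1)^{-2}$.

For each $x''\notin\{x,x'\}$ choose four disjoint sets of $\lfloor\lrr/4\rfloor$ symbols, two inside $S(x,x'')$ and two inside $S(x'',x')$. Each contains a symbol of a prescribed type and colour with probability at least
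\[
1-\exp\bigl(-\lfloor\lrr/4\rfloor\beta/(4v)\bigr)\ge1-e^{-m/40}\ge1-e^{-1/120}.
\]
Prescribe colour $1$ with types $y,y'$ for the first two sets, and colour $3$ with types $y,y'$ for the last two. The event that all four succeed has probability at least an absolute constant $\pi>0$, and it makes $x''$ suitable. A symbol $s$ affects this event only if $x''\in R(s)$, so it affects at most $k$ events. As $r/k\gtrsim k$, Theorem~\ref{thm:read} shows that whp at least $\pi(r-2)/2$ rows are suitable.
\end{proof}

Fix a pairing and a colouring for which the conclusions of Lemmas~\ref{lma:gap} and~\ref{lma:row} hold. A \emph{flag} is a pair $(y,s)$ with $y\in C(s)$. We regard flags as the edges of a bipartite graph on columns and symbols.

\begin{lma}\label{lma:path}
Fix $x\ne x'$ and $i\in\{1,3\}$. For any two distinct columns $y,y'$ covered by $\cB$ there is a random path from $y$ to $y'$, of length $\lesssim1$ and with symbols in $\cR$, such that
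\begin{enumerate}
\item[(a)] it uses a given symbol with probability $\lesssim1/m$, and a given column other than $y,y'$ with probability $\lesssim1/k$;
\item[(b)] the probability that it uses a given flag, summed over all such pairs $y,y'$, is $\lesssim c/m$.
\end{enumerate}
\end{lma}
\begin{proof}
A \emph{move} from $s\in\cB$ is a walk $s,y_1,t,y_2,s'$ along flags, with $t\in\cR$ and $s'\in\cB$. There are at most $k^2L^2$ moves from $s$. Define a Markov chain on $\cB$ which makes each available move with probability $1/(2k^2L^2)$, and otherwise stays where it is. Its transition matrix is
\[
P=I-\frac1{2k^2L^2}\sum_{t\in\cR}\Lambda_t.
\]
This matrix is symmetric and stochastic, with diagonal entries at least $1/2$. By Lemma~\ref{lma:gap}(b), its eigenvalues on the vectors with sum zero lie in $[0,1-1/(256\log^4k)]$. Put $\ell=\lceil\log^6k\rceil$. All entries of $P^\ell$ and $P^{2\ell}$ then lie between $1/(2|\cB|)$ and $3/(2|\cB|)$.

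Choose $s$ and $s'$ independently and uniformly among the members of $\cB$ containing $y$ and $y'$ respectively. Run the chain from $s$ for $2\ell$ steps, conditioned on ending at $s'$. Adding the flags $(y,s)$ and $(y',s')$ gives a walk from $y$ to $y'$. Erase its loops to obtain the path. It suffices to prove the estimates for the walk.

(a) The law of the first $\ell$ steps is at most three times that of the unconditioned chain. By reversibility the same holds for the last $\ell$ steps, read backwards. So consider the unconditioned chain, started uniformly among the $n_y$ symbols of $\cB$ containing $y$. As $P$ is doubly stochastic, each state has probability at most $1/n_y\lesssim1/m$ at each time. A given $t$ is the middle symbol of a given step with probability at most
\[
\frac1{n_y}\cdot\frac{\omega_t^2}{2k^2L^2}\le\frac1{n_y}.
\]
At most $2kL^2$ of the moves from any state use a given column, so that column is used in a given step with probability at most $1/k$. Summing over the steps proves (a).

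(b) The two end flags contribute $\lesssim c/m$, since $n_y\gtrsim m$. For the others, the probability that a given $s$ is chosen as the initial state, summed over $y$, is $\sum_{y\in C(s)}1/n_y\lesssim k/m$. The same holds for the final state. Conditioning on the final state multiplies probabilities by at most $2|\cB|\le2\lrr$.

In all, at most $4kL^2$ moves use a given flag. Since $P$ is doubly stochastic, the unconditioned probability of using that flag in a given step, summed over all initial states, is at most $2/k$. The total contribution is therefore
\[
\lesssim\Bigl(\frac km\Bigr)^2\frac{\lrr}{k}=\frac cm.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:random}
There is an absolute constant $\theta$ such that whp a uniformly random pairing satisfies F1--F3 with $K=(\log k)^\theta$. Moreover, whp every cell lies in $k\pm\sqrt k\log k$ triangles.
\end{thm}
\begin{proof}
The number of triangles through a cell is hypergeometric with mean $rc/v=k$. Chernoff's bound gives the last statement, and hence F1.

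Let $Q=Q(x,x';y,y')$ be proper. Choose $x''$ uniformly among the rows provided by Lemma~\ref{lma:row}. Then
\[
Q=Q(x,x'';y,y')+Q(x'',x';y,y').
\]
Take the random path $y=y_0,s_1,y_1,\ldots,s_n,y_n=y'$ of Lemma~\ref{lma:path} for the rows $x,x''$ and $i=1$. The \emph{strip}
\[
\sum_{j=1}^n\bigl[(x,y_{j-1},s_j)-(x,y_j,s_j)-(x'',y_{j-1},s_j)+(x'',y_j,s_j)\bigr]
\]
is a filling of $Q(x,x'';y,y')$. Independently, fill $Q(x'',x';y,y')$ by a strip from the path for the rows $x'',x'$ and $i=3$.

The two paths have no common symbol, because they use different colours. By Lemma~\ref{lma:path}(a), with probability $1-o(1)$ they have no common column other than $y$ and $y'$. Condition on this, which at most doubles probabilities. The sum of the two strips is then a filling $\Phi_Q$ of $Q$ with $\lesssim1$ triangles.

Its inner arcs are of three kinds. A given arc is one of the cells $x''y$, $x''y'$ with probability $\lesssim1/r$. A given cell in another column is used with probability $\lesssim1/k$, by Lemma~\ref{lma:path}(a). An arc at a symbol $s$ is used only if $x''\in R(s)$ and $s$ is on one of the paths. This has probability
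\[
\lesssim\frac kr\cdot\frac1m\lesssim\frac1k.
\]
So F2 holds.

For F3, fix $T=(x_*,y_*,s_*)$. If $T$ is in the first strip, then $x$ and $x''$ lie in $R(s_*)$ and one of them is $x_*$. This leaves at most $2k$ choices of $(x,x'')$. The path must also use the flag $(y_*,s_*)$. Given $x,y,y'$, the probability that $x''$ is chosen, summed over $x'$, is $\lesssim1$. So by Lemma~\ref{lma:path}(b), the first strips contribute
\[
\lesssim k\cdot\frac cm\lesssim\frac{rc}{k}
\]
to $\sum_Q\PP(\Phi_Q(T)\ne0)$. The second strips are treated in the same way. All implied constants in this section are absolute, so one value of $\theta$ serves for all parameters and all designs.
\end{proof}

\section{Existence}\label{sec:exist}

We can now put the two designs together.

\begin{thm}\label{thm:main}
For all but finitely many admissible parameter sets the following holds. Every $(r,k,\lrr)$-BIBD and every $(c,k,\lcc)$-BIBD are the row and column designs of a $DA(v,k,\lrr,\lcc:r\times c)$. The array can be chosen so that every row and every column have between $k-\sqrt k\log k$ and $k+\sqrt k\log k$ common symbols.
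\end{thm}
\begin{proof}
By Lemma~\ref{lma:par} we may assume that $k$ exceeds any given constant. Theorem~\ref{thm:random} provides a pairing to which Theorem~\ref{thm:crit} applies, and the resulting partition into triangles is the required array. The number of symbols common to row $x$ and column $y$ is the number of triangles through the cell $xy$.
\end{proof}

The proof shows that the proportion of the $v!$ pairings which can be realised by an array tends to $1$ as $k\to\infty$, uniformly in the two designs. It also reduces the existence problem for double arrays to that for block designs.

\begin{kor}
Apart from finitely many admissible parameter sets, a $DA(v,k,\lrr,\lcc:r\times c)$ exists if and only if an $(r,k,\lrr)$-BIBD and a $(c,k,\lcc)$-BIBD both exist.
\end{kor}

\begin{anm}
An extremal triple array forces the existence of a symmetric BIBD on $r+c$ points~\cite{MPWY}, and the arrays of Theorem~\ref{thm:NC} also come from symmetric designs. Theorem~\ref{thm:main} needs no such design. In the extremal case it applies to any two BIBDs with the right parameters, whether or not either of them can be embedded in a symmetric design.
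\end{anm}

The theorem also applies far from the extremal case. For a prime power $q$, let
\[
k=q+1,\quad r=q^2+q+1,\quad c=(q+1)(q^2+1),\quad v=(q^2+1)(q^2+q+1).
\]
Then $\lrr=q^2+1$, $\lcc=1$ and $m=1$. We may take the lines of $PG(3,q)$, or any other Steiner system with these parameters, as the column design. As the row design we may take any $q^2+1$ projective planes of order $q$ on a common point set. For all large $q$ these form a double array, and $v/(r+c-1)\to\infty$.

The pairings needed for triple arrays are those in which every cell lies in exactly $k$ triangles. Theorem~\ref{thm:crit} applies to any of them that satisfies F2 and F3, but Sect.~\ref{sec:random} verifies these conditions only for random pairings. For small $k$ some prescribed pairings cannot be realised~\cite{GO}. We do not know of an exception when the pairing may be chosen freely.

\begin{quest}
Are every two BIBDs with admissible parameters the row and column designs of a double array?
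\end{quest}

\end{document}
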